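\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dH}{\dot H}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\kon}{k_{\mathrm{on}}}
\newcommand{\keff}{k_{\mathrm{eff}}}
\DeclareMathOperator{\capa}{cap}

\title{Occupancy fluctuations and the Berg--Purcell limit for particle-based models of reversible binding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Several works have proposed formulas for the error with which a receptor measures the concentration $c$ of a diffusing ligand by time averaging. They rest on different approximations of a many-particle reaction-diffusion model, and the two standard ones, due to Berg and Purcell (as refined by Kaizu et al.) and to Bialek and Setayeshgar, disagree. In this work we analyze the particle model without approximation. We prove that the first formula is a strict upper bound and that the second, with its cutoff length suitably fixed, is a strict lower bound. At fixed occupancy, the true error passes monotonically from the first to the second as $c$ increases. We prove the analogous statements for every finite receptor network in detailed balance in a general geometry, and obtain the exact $\sqrt c$ correction to the dilute limit and a sharp universal noise floor.
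\end{abstract}

\maketitle

\section{Introduction}

In this work we study the long-time fluctuations of a receptor that reversibly binds ligands from a bath of Brownian particles. These fluctuations limit the accuracy of chemical sensing by cells. If the concentration $c$ is inferred from the average state of the receptor over a time $T$, the squared relative error behaves like $\eps/T$, and the problem is to determine $\eps$. Berg and Purcell~\cite{BP} gave the first answer in 1977 by treating the receptor as a two-state Markov chain. Their $\eps$ is proportional to $1/(1-p)$, where $p$ is the mean occupancy. In contrast, Bialek and Setayeshgar~\cite{BS05} linearized the reaction-diffusion equations and found a diffusive contribution that does not depend on $p$. Kaizu et al.~\cite{K} recovered the factor $1/(1-p)$ from a factorization approximation in the theory of Agmon and Szabo~\cite{AS}, and found good agreement with simulations. The debate is reviewed in~\cite{AWE,tW}, both of which favor the formula of~\cite{K}. To our knowledge none of these formulas has been proved, or given an error bound, for the particle model. The difficulty is that released ligands compete with fresh ones for the binding site, so that the receptor is not Markovian and the problem does not reduce to a single ligand.

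Larger receptors have been treated at the same level of approximation. Berezhkovskii and Szabo~\cite{BSz} considered many sites on a sphere. Bialek and Setayeshgar~\cite{BS08} argued from the linearized equations that cooperativity cannot lower the diffusive noise; see also~\cite{O}. For an ideal monitor that does not interact with the ligands, Jafarpour~\cite{J} recently showed that the best weighted count has $\eps=2/(Dc\capa)$, where $D$ is the diffusivity and $\capa$ is the capacity of the monitor. Finally, closure approximations for the relaxation of reversible reactions, in particular those of Gopich and Szabo~\cite{GS}, lead to concentration-dependent expressions of the same form as the two sides of~\eqref{eq:theta} below. The shape of the crossover for one spherical site is thus anticipated in that literature, though without control of the error.

Here we determine the status of both formulas, for an arbitrary finite receptor network in detailed balance. Let $\mu^s$ be the equilibrium probability of the receptor state $s$, and let $\kappa^s$ be the reactivity of the receptor in that state. Write $ck(\kappa)$ for the steady uptake rate of an irreversible absorber with reactivity $\kappa$. We prove a central limit theorem for every time-averaged readout, and show that the best one has $\eps=2/(c\,\keff)$ with
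\begin{equation}\label{eq:intro}
\sum_s\mu^s\,k(\kappa^s)\;<\;\keff\;<\;k\Big(\sum_s\mu^s\kappa^s\Big).
\end{equation}
As $c$ increases from $0$ to $\infty$ at a fixed operating point, $\keff$ increases strictly from the left side to the right side. For one site, the left side gives the formula of~\cite{BP,K} and the right side gives that of~\cite{BS05}. Each is therefore exact in one limit, and neither is exact at any finite concentration. We also identify the first correction to the dilute limit, which has order $\sqrt c$, and prove the noise floor proposed in~\cite{BS08} with its sharp constant.

The proof starts from the Kipnis--Varadhan theorem~\cite{KV}, which expresses the limiting variance as a negative Sobolev norm for the particle system. We write the Dirichlet form in Fock space and find that it is a power series in $c$ whose coefficients are nonnegative quadratic forms. Dropping terms then bounds the variance from above, and trial functions bound it from below. The $\sqrt c$ term requires a two-ligand trial function, since one-ligand functions see only the intrinsic binding rates. Fock spaces and variational principles for diffusion-controlled reactions go back to Doi~\cite{Doi75,Doi76}, and truncation by degree was used to bound such norms for the exclusion process in~\cite{LQSY}.

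Our results concern independent ligands, receptors in detailed balance, and time averages. Driven receptors and maximum likelihood readouts~\cite{EW} are not covered, and their analysis in the particle model remains open.

We first present the results for a single spherical site in Section~\ref{S:summary}. Section~\ref{S:notation} fixes notation, and Section~\ref{S:model} describes the general model. The main results are stated in Section~\ref{S:main}. Section~\ref{S:Fock} derives the Fock space representation, and Section~\ref{S:examples} evaluates the bounds in three examples. The proofs are completed in Section~\ref{S:proof}, using some standard facts about exterior domains that are collected in an appendix.

\section{Summary of results for the $R+L\leftrightarrows RL$ reaction}\label{S:summary}

Consider the model of~\cite{K}. The receptor is a fixed ball of radius $a$ in $\R^3$, from which ligands with diffusivity $D$ are reflected. When free, it binds a ligand at contact with intrinsic rate constant $k_a$. When occupied, it releases the ligand at rate $k_d$, at a uniformly chosen point of its surface. Set
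\[
p=\frac{k_ac}{k_ac+k_d},\qquad k_D=4\pi Da,\qquad \kon=\frac{k_ak_D}{k_a+k_D}.
\]
If $n_T$ is the fraction of $[0,T]$ during which the receptor is occupied, then
$\eps=\lim_{T\to\infty}T\operatorname{Var}(n_T)/(p(1-p))^2$. Define $\theta$ by
\begin{equation}\label{eq:eps}
\eps=\frac2c\left[\frac1{(1-p)k_a}+\frac1{k_D}+\theta\,\frac{p}{(1-p)k_D}\right].
\end{equation}
The value $\theta=1$ gives the formula $\eps_{\rm K}=2/(c(1-p)\kon)$ of~\cite{K}, which becomes that of Berg and Purcell as $k_a\to\infty$. The value $\theta=0$ gives the formula of~\cite{BS05}. The diffusive term there is $1/(\pi D\ell c)$, where the receptor size $\ell$ enters through an ultraviolet cutoff, and $\theta=0$ corresponds to $\ell=2a$.

We prove that, for all values of the parameters,
\begin{equation}\label{eq:theta}
\left(1+a\sqrt{\frac{k_ac}{pD}}\right)^{-1}\le\theta\le\left(1+a\sqrt{\frac{\kon c}{pD}}\right)^{-1}.
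\end{equation}
For fixed $p$, $k_a$, $a$ and $D$, the function $c\mapsto\theta$ decreases strictly from $1$ to $0$, and
\begin{equation}\label{eq:thetaexp}
\theta=1-a\sqrt{\frac{\kon c}{pD}}+O\big(c\log(1/c)\big),\qquad c\to0.
\end{equation}
We also obtain an estimate that remains useful in the diffusion-limited regime $k_a\to\infty$:
\begin{equation}\label{eq:uniform}
\exp\Big(-(\kon/k_D)^{3/2}\sqrt{4\pi a^3c}\Big)\le\frac{\eps}{\eps_{\rm K}}<1.
\end{equation}

\section{Notation and preliminary definitions}\label{S:notation}

Ligands move in a connected open set $\Omega\subset\R^3$ with bounded complement and Lipschitz boundary. We allow $\Omega=\R^3$. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and set
\[
\dH=\{u\in L^6(\Omega):\nabla u\in L^2(\Omega)\},
\]
a Hilbert space with norm $\|\nabla u\|$.

\begin{definition}
A \emph{reactivity} is a compactly supported measure $\kappa$ on $\overline\Omega$ that is the sum of a measure with bounded Lebesgue density and a measure with bounded density with respect to surface measure on $\partial\Omega$. We denote its mass by $|\kappa|$. Its \emph{uptake coefficient} is
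\begin{equation}\label{eq:k}
k(\kappa)=\min_{h\in\dH}\Big\{D\|\nabla h\|^2+\int(1-h)^2\,d\kappa\Big\}.
\end{equation}
\end{definition}

This includes both volume and contact reactivity models. If $h$ is the minimizer, $c(1-h)$ is the steady concentration around an irreversible absorber. Testing the Euler--Lagrange equation with $h$ gives $k(\kappa)=\int(1-h)\,d\kappa$.

\begin{definition}
A \emph{receptor} consists of the following data.
\begin{enumerate}
\item A finite set $S$ of states, a probability vector $(\mu^s)_{s\in S}$ with positive entries, and a vector $m=(m^s)_{s\in S}$ of nonnegative integers that counts the bound ligands.
\item A nonempty finite set of binding channels $e$. Each has an initial state $e^-$, a final state $e^+$ with $m^{e^+}=m^{e^-}+1$, and a nonzero reactivity $\kappa_e$.
\item Coefficients $r(s,\tilde s)\ge0$ for conformational changes, which vanish unless $m^s=m^{\tilde s}$.
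\end{enumerate}
We set $\kappa^s=\sum_{e:\,e^-=s}\kappa_e$ and $\bar\kappa=\sum_s\mu^s\kappa^s$.
\end{definition}

For $v,w\in\R^S$ let
\[
\la v,w\ra=\sum_s\mu^sv^sw^s,\quad |v|^2=\la v,v\ra,\quad \bar v=\la v,\one\ra,\quad v'=v-\bar v\one,\quad \partial_ev=v^{e^+}-v^{e^-}.
\]
Norms of $\R^S$-valued functions are built from $|\cdot|$. Constants $C$ may depend on $\Omega$, $D$ and the receptor, but not on $c$. We fix $\rho\ge1$ such that $\R^3\setminus\Omega$ and the supports of all $\kappa_e$ lie in $\{|x|<\rho/2\}$.

\begin{definition}
For $v\in\R^S$ and $u\in\dH^S$ define
\begin{equation}\label{eq:Q}
Q(v,u)=D\|\nabla u\|^2+\sum_e\mu^{e^-}\!\int\big(\partial_ev-u^{e^-}\big)^2d\kappa_e+\frac12\sum_{s,\tilde s}\mu^sr(s,\tilde s)(v^{\tilde s}-v^s)^2.
\end{equation}
The \emph{dilute} and \emph{dense} forms are
\[
A_0(v)=\min_{u\in\dH^S}Q(v,u),\qquad A_\infty(v)=\min_{h\in\dH}Q(v,h\one).
\]
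\end{definition}

The form $Q$ depends on $v$ only through $v'$, and Lemma~\ref{L:aux} gives
\begin{equation}\label{eq:Qbound}
D\|\nabla u\|^2\le Q(v,u)\le C\big(|v'|^2+\|\nabla u\|^2\big).
\end{equation}
The minimizer $U[v]$ for $A_0(v)$ is therefore unique and linear in $v$, with $U[\one]=0$ and
\begin{equation}\label{eq:pyth}
Q(v,u)=A_0(v)+Q(0,u-U[v]).
\end{equation}
Since $\partial_em=1$ and the last sum in~\eqref{eq:Q} vanishes for $v=m$, we have
\begin{equation}\label{eq:Am}
A_0(m)=\sum_s\mu^sk(\kappa^s),\qquad A_\infty(m)=k(\bar\kappa).
\end{equation}

\begin{definition}
Let $M$ be the nonnegative matrix, symmetric for $\la\cdot,\cdot\ra$, such that $A_0(v)=\la v,Mv\ra$. Define the flux vector $b[v]\in\R^S$ by
\[
b[v]^s=\sum_{e:\,e^-=s}\int\big(\partial_ev-U[v]^s\big)\,d\kappa_e .
\]
In particular, $b[m]^s=k(\kappa^s)$.
\end{definition}

\section{Model, assumptions and previous results}\label{S:model}

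\subsection{Description of the process}
Free ligands are independent Brownian motions with generator $D\Delta$, reflected at $\partial\Omega$. In state $e^-$ the receptor binds ligands with reactivity $\kappa_e$, which removes the ligand and changes the state to $e^+$. In state $e^+$ it returns to $e^-$ at rate $c|\kappa_e|\mu^{e^-}/\mu^{e^+}$, releasing a ligand at a point with law $\kappa_e/|\kappa_e|$. It changes conformation from $s$ to $\tilde s$ at rate $c\,r(s,\tilde s)$.

We define the process through the weak form of this description. Let $\Pi_c$ be the law of a Poisson configuration $\eta$ of intensity $c$ in $\Omega$, with expectation $\E$. Let $\cC$ consist of the functions
\[
F^s(\eta)=\phi^s\Big(\int g_1\,d\eta,\dots,\int g_j\,d\eta\Big),
\]
where $g_i\in C_c^\infty(\R^3)$ and each $\phi^s$ is smooth with all derivatives of polynomial growth. Under $\mu\otimes\Pi_c$, the Mecke formula shows that binding and release along each channel balance. It also puts the Dirichlet form of the dynamics in the form
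\begin{equation}\label{eq:form}
\begin{aligned}
\frac1c\,\cE(F)={}&D\sum_s\mu^s\int_\Omega\E\big|\nabla_xF^s(\eta+\delta_x)\big|^2dx
+\sum_e\mu^{e^-}\!\int\E\big(F^{e^+}(\eta)-F^{e^-}(\eta+\delta_x)\big)^2\kappa_e(dx)\\
&+\frac12\sum_{s,\tilde s}\mu^sr(s,\tilde s)\,\E\big(F^{\tilde s}(\eta)-F^s(\eta)\big)^2 .
\end{aligned}
\end{equation}
For contact reactivities this is the weak form of the many-particle diffusion equation with the back-reaction boundary condition used in~\cite{AS,K}.

Lemma~\ref{L:Fock} shows that the closure $(\cE,\cD)$ in $L^2(\mu\otimes\Pi_c)$ is a conservative, ergodic Dirichlet form. Its semigroup determines a stationary reversible Markov process, which we denote by $(s_t,\eta_t)$. Time integrals along the process are understood in $L^2$.

\subsection{Assumptions}
The following hold in the remainder.

\begin{assumption}\label{A:db}
For all $s,\tilde s\in S$ we have $\mu^sr(s,\tilde s)=\mu^{\tilde s}r(\tilde s,s)$.
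\end{assumption}

\begin{assumption}\label{A:conn}
The graph on $S$ whose edges are the binding channels and the pairs with $r(s,\tilde s)>0$ is connected.
\end{assumption}

At a given $c$, any irreducible finite network in detailed balance that binds one ligand at a time can be written in this way. This includes arrays of sites with arbitrary cooperative or allosteric coupling. When we vary $c$ we keep $\mu$, $\kappa_e$ and $r$ fixed, so that the receptor stays at the same operating point. For one site this means fixing $p$ and $k_a$, the variables in which the competing formulas are written.

If $A_0(v)=0$, then $U[v]=0$ and $Q(v,0)=0$, so $v$ is constant by Assumption~\ref{A:conn}. Hence there is $\gamma>0$ such that
\begin{equation}\label{eq:gap}
A_0(v)\ge\gamma|v'|^2,\qquad v\in\R^S.
\end{equation}

\subsection{The Kipnis--Varadhan theorem}
We use the following result from~\cite{KV}.

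\begin{theorem}\label{T:KV}
Let $X_t$ be a stationary, reversible, ergodic Markov process with law $\nu$ and Dirichlet form $(\cE,\cD)$. Suppose $f\in L^2(\nu)$ has mean zero and
\[
\|f\|_{-1}^2:=\sup_{F\in\cD}\Big\{2\int fF\,d\nu-\cE(F)\Big\}<\infty .
\]
Then $T^{-1/2}\int_0^Tf(X_t)\,dt$ converges in law to a centered Gaussian with variance $2\|f\|_{-1}^2$, and its variance converges to the same value.
\end{theorem}

\section{Main results: fluctuation theorem and sensing limit}\label{S:main}

For a readout $f\in\R^S$ let $f_T=T^{-1}\int_0^Tf^{s_t}\,dt$.

\begin{theorem}\label{T:main}
For each $c>0$ there is a quadratic form $A_c$ on $\R^S$ such that, for every $f$, the variable $\sqrt T(f_T-\bar f)$ converges in law as $T\to\infty$ to a centered Gaussian with variance
\begin{equation}\label{eq:sigma}
\sigma_c^2(f)=\lim_{T\to\infty}T\operatorname{Var}(f_T)=\frac2c\,\sup_{v\in\R^S}\big\{2\la f',v\ra-A_c(v)\big\}<\infty .
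\end{equation}
These forms have the following properties.
\begin{enumerate}
\item[(i)] If $0<c_1<c_2$, then $A_0\le A_{c_1}\le A_{c_2}\le A_\infty$.
\item[(ii)] If $c\ge1$, then $A_c\ge(1-Cc^{-1/2})A_\infty$.
\item[(iii)] If $c\le1/2$ and $v\in\R^S$, then
\[
\Big|A_c(v)-A_0(v)-\frac{\sqrt c}{4\pi D^{3/2}}\big\la b[v],M^{1/2}b[v]\big\ra\Big|\le C|v|^2\,c\log(1/c).
\]
\end{enumerate}
\end{theorem}

We next translate this into a sensing error. If the ambient concentration changes from $c$ to $\lambda c$ while all rate constants stay the same, the equilibrium law of the receptor becomes proportional to $\mu^s\lambda^{m^s}$. The derivative of the mean of $f$ at $\lambda=1$ is therefore $\la f',m\ra$. Suppose this is nonzero, and let $\hat c$ be obtained from $f_T$ by locally inverting the mean response. By Theorem~\ref{T:main} and the delta method, $\sqrt T(\hat c-c)/c$ is asymptotically centered Gaussian with variance
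\[
\eps_c(f)=\sigma_c^2(f)/\la f',m\ra^2 .
\]

Let $J=c|\bar\kappa|$ be the mean number of binding events per unit time, and let
\[
\capa=\inf\big\{\|\nabla h\|^2:\ h\in C_c^\infty(\R^3),\ h=1\text{ on }\operatorname{supp}\bar\kappa\big\}.
\]
If all binding takes place within a ball of radius $a$, then $\capa\le4\pi a$.

\begin{theorem}\label{T:sensing}
Set $\keff(c)=A_c(m)$. Then $\min_f\eps_c(f)=2/(c\,\keff(c))$. The function $\keff$ is strictly increasing, with
\[
\lim_{c\to0}\keff(c)=\sum_s\mu^sk(\kappa^s),\qquad\lim_{c\to\infty}\keff(c)=k(\bar\kappa).
\]
In particular~\eqref{eq:intro} holds. Moreover, for every receptor, readout and concentration,
\begin{equation}\label{eq:floor}
\eps_c(f)>\frac{2}{Dc\capa}+\frac2J .
\end{equation}
\end{theorem}

\begin{theorem}\label{T:sphere}
For the receptor of Section~\ref{S:summary}, the number $\theta$ is strictly decreasing in $c$ at fixed $p$, $k_a$, $a$ and $D$, and \eqref{eq:theta}, \eqref{eq:thetaexp} and \eqref{eq:uniform} hold.
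\end{theorem}

For that receptor, the right side of~\eqref{eq:floor} is~\eqref{eq:eps} with $\theta=0$. Since $\theta\to0$ as $c\to\infty$, neither constant in~\eqref{eq:floor} can be increased.

\section{On the Fock space representation}\label{S:Fock}

Write $\mathsf D_yF(\eta)=F(\eta+\delta_y)-F(\eta)$. The \emph{kernels} of $F\in L^2(\mu\otimes\Pi_c)$ are
\[
u_0=\E F\in\R^S,\qquad u_n(y_1,\dots,y_n)=\E\,\mathsf D_{y_1}\cdots\mathsf D_{y_n}F .
\]
The Fock space isometry~\cite[Chapter 18]{LP} states that
\begin{equation}\label{eq:iso}
\sum_s\mu^s\,\E(F^s)^2=\sum_{n\ge0}\frac{c^n}{n!}\int_{\Omega^n}|u_n|^2,
\end{equation}
and that every sequence of symmetric kernels for which the right side is finite comes from a unique $F$.

\begin{lemma}\label{L:Fock}
The form $(\cE,\cC)$ is closable. The domain $\cD$ of its closure consists of the $F\in L^2$ whose kernels satisfy $u_n\in H^1(\Omega^n)^S$ and
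\begin{equation}\label{eq:dom}
\sum_{n\ge0}\frac{c^n}{n!}\int_{\Omega^n}\|\nabla u_{n+1}(\cdot,y)\|^2\,dy<\infty .
\end{equation}
On $\cD$ we have
\begin{equation}\label{eq:series}
\frac1c\,\cE(F)=\sum_{n\ge0}\frac{c^n}{n!}\,q_n,\qquad q_n=\int_{\Omega^n}Q\big(u_n(y),u_{n+1}(\cdot,y)\big)\,dy .
\end{equation}
The closure is a Dirichlet form that vanishes exactly on the constants.
\end{lemma}

\begin{proof}
Let $F\in\cC$ and fix $x\in\overline\Omega$. The $n$th kernel of $\eta\mapsto F(\eta+\delta_x)$ is $u_n(y)+u_{n+1}(x,y)$. The three quantities that are squared in~\eqref{eq:form} therefore have $n$th kernels
\[
\nabla_xu^s_{n+1}(x,y),\qquad \partial_eu_n(y)-u^{e^-}_{n+1}(x,y),\qquad u_n^{\tilde s}(y)-u_n^s(y).
\]
Applying the isometry to each gives~\eqref{eq:series} on $\cC$.

Now define $\cD$ as in the statement, and define $\cE$ on it by~\eqref{eq:series}. The sum of~\eqref{eq:iso} and~\eqref{eq:dom} is the square of a complete norm on $\cD$. By~\eqref{eq:Qbound}, this norm is equivalent, for fixed $c$, to $(\|F\|_{L^2}^2+\cE(F))^{1/2}$. Hence $(\cE,\cD)$ is closed and contains $\cC$.

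Truncation shows that finite sequences of kernels are dense in $\cD$. Extending in one variable at a time shows that every function in $H^1(\Omega^n)$ is the restriction of one in $H^1(\R^{3n})$. By polarization, the tensors $g^{\otimes n}$ with $g\in C_c^\infty(\R^3)$ then span a dense subspace of the symmetric functions in $H^1(\Omega^n)$. The functional whose only nonzero kernel is $g^{\otimes n}$ is a polynomial in $\int g\,d\eta,\dots,\int g^n\,d\eta$. Thus $\cC$ is dense in $\cD$.

If $\Phi$ is a smooth $1$-Lipschitz function with bounded derivatives, then $\Phi(F)\in\cC$ and $\cE(\Phi(F))\le\cE(F)$ for $F\in\cC$, by~\eqref{eq:form}. The Markov property passes to the closure~\cite[Section I.4]{MR}. Finally, if $\cE(F)=0$, then each $u_n$ with $n\ge1$ is constant and square integrable, hence zero. It follows that $Q(u_0,0)=0$, so $u_0$ is constant. The converse is clear.
\end{proof}

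\section{Examples}\label{S:examples}

\subsection{The simulated receptor}
The simulations of~\cite{K}, as reported in~\cite{tW}, use $a=10\,\mathrm{nm}$, $D=1\,\mu\mathrm m^2\mathrm s^{-1}$, $k_a=552\,\mu\mathrm M^{-1}\mathrm s^{-1}$ and $c=0.4\,\mu\mathrm M$. Then $\kon/k_D\approx0.88$ and $\sqrt{4\pi a^3c}\approx0.055$. By~\eqref{eq:uniform}, $0.95<\eps/\eps_{\rm K}<1$ for every $p$. This is consistent with the agreement that was observed there in a finite box.

\subsection{Saturation}
Fix $k_a$ and $k_d$ and let $c\to\infty$, so that $p\to1$. Consider the sum of the two terms containing $k_D$ in the bracket of~\eqref{eq:eps}. It is bounded according to~\cite{BS05}, and grows like $(1-p)^{-1}$ according to~\cite{BP,K}. Since $k_ac/p=k_d/(1-p)$, the bounds~\eqref{eq:theta} show that its true order is $(1-p)^{-1/2}$.

\subsection{Many sites}
Consider $n$ noncooperative sites with occupancy $p$, each with reactivity $k_a$ spread uniformly over the same sphere. With $j$ free sites, the uptake coefficient is $k_Dk_aj/(k_D+k_aj)$. The number of free sites is binomial. Size biasing and Jensen's inequality bound the left side of~\eqref{eq:intro} from below by
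\[
\frac{k_Dk_a\,n(1-p)}{k_D+k_a\big(1+(n-1)(1-p)\big)} .
\]
Consequently, at every concentration,
\[
0<\frac c2\min_f\eps_c(f)-\frac1{k_D}-\frac1{n(1-p)k_a}<\frac{p}{n(1-p)k_D}.
\]
The diffusive term thus loses its dependence on $p$ as $n\to\infty$, as predicted in~\cite{BSz}.

\section{Proofs of Theorems~\ref{T:main}, \ref{T:sensing} and \ref{T:sphere}}\label{S:proof}

We construct $A_c$ and prove part (i) of Theorem~\ref{T:main} in Section~\ref{SS:prelim}. Parts (ii) and (iii) are proved in Sections~\ref{SS:dense} and~\ref{SS:dilute}. The other two theorems are deduced in Sections~\ref{SS:sensing} and~\ref{SS:sphere}.

\subsection{Preliminary bounds and the central limit theorem}\label{SS:prelim}
Define
\begin{equation}\label{eq:Ac}
A_c(v)=\inf\big\{c^{-1}\cE(F):\ F\in\cD,\ u_0=v\big\}.
\end{equation}
This is the infimum of a nonnegative quadratic form over the fibers of a linear map, so it is a quadratic form. By truncation, the infimum may be restricted to finite sequences of symmetric $H^1$ kernels. Neither this class nor the coefficients $q_n\ge0$ in~\eqref{eq:series} depend on $c$. Hence $A_c$ is nondecreasing in $c$.

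For $u\in\dH^S$ with $u'\in L^2$, set
\[
I_c(v,u)=Q(v,u)+c\int_\Omega A_0(u(y))\,dy .
\]

\begin{lemma}\label{L:trunc}
We have
\begin{equation}\label{eq:lower}
A_c(v)\ge\inf_{u\in H^1(\Omega)^S}I_c(v,u).
\end{equation}
If $u\in\dH^S$ with $u'\in L^2$, and $w\in H^1(\Omega^2)^S$ is symmetric, then
\begin{equation}\label{eq:upper}
A_c(v)\le Q(v,u)+c\int_\Omega Q\big(u(y),w(\cdot,y)\big)\,dy+\frac{c^2}2\int_{\Omega^2}Q\big(w(x,y),0\big)\,dx\,dy .
\end{equation}
\end{lemma}

\begin{proof}
For~\eqref{eq:lower}, drop the terms with $n\ge2$ in~\eqref{eq:series} and use $q_1\ge\int A_0(u_1(y))\,dy$. If $u\in H^1(\Omega)^S$, then~\eqref{eq:upper} follows by taking the kernels $(v,u,w,0,\dots)$. In general, approximate $\bar u$ in $\dH$ by functions in $H^1(\Omega)$. The first term converges, and the other two do not depend on $\bar u$.
\end{proof}

Inequality~\eqref{eq:lower} gives $A_c\ge A_0$. Taking $u=h\one$ and $w=0$ in~\eqref{eq:upper} gives $A_c\le A_\infty$. This proves (i).

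The pairing of $f'$ with $F$ in $L^2(\mu\otimes\Pi_c)$ is $\la f',u_0\ra$. Therefore
\[
\|f'\|_{-1}^2=\sup_v\big\{2\la f',v\ra-cA_c(v)\big\}=\frac1c\sup_v\big\{2\la f',v\ra-A_c(v)\big\},
\]
which is finite by (i) and~\eqref{eq:gap}. Theorem~\ref{T:KV} now gives the central limit theorem and~\eqref{eq:sigma}.

\subsection{Identification of the dense limit}\label{SS:dense}
Part (ii) follows from~\eqref{eq:lower} and the next lemma.

\begin{lemma}\label{L:dense}
There is a constant $C_1$ such that $I_c(v,u)\ge(1-C_1c^{-1/2})A_\infty(v)$ for all $c\ge1$, $v\in\R^S$ and $u\in H^1(\Omega)^S$.
\end{lemma}

\begin{proof}
Write $u=\bar u\one+u'$, so that $\|\nabla u\|^2=\|\nabla\bar u\|^2+\|\nabla u'\|^2$. For $0<\tau<1$ we have $(\alpha-\beta)^2\ge(1-\tau)\alpha^2-\beta^2/\tau$. Applying this to the binding terms and using~\eqref{eq:gap}, we obtain
\[
I_c(v,u)\ge(1-\tau)Q(v,\bar u\one)+D\|\nabla u'\|^2+\gamma c\|u'\|^2-\frac1\tau\sum_e\mu^{e^-}\!\int\big((u')^{e^-}\big)^2d\kappa_e .
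\]
By~\eqref{eq:trace} with $t=\sqrt c$, the last sum is at most $C_1c^{-1/2}\big(D\|\nabla u'\|^2+\gamma c\|u'\|^2\big)$. Take $\tau=C_1c^{-1/2}$. If this number is at least $1$, the claim is trivial.
\end{proof}

\subsection{Identification of the dilute limit and its correction}\label{SS:dilute}
By homogeneity we may assume $|v|\le1$. Let $c\le1/2$, and write $\Lambda=\log(1/c)$, $V=U[v]$ and $b=b[v]$. The correction arises because the switching of the receptor screens the state-dependent part of the far field of $V$, at distances of order $c^{-1/2}$.

\subsubsection{The screened field}
Define on $\R^3$
\[
N=(cM/D)^{1/2},\qquad g_0(x)=\frac{b}{4\pi D|x|},\qquad g(x)=e^{-|x|N}g_0(x),\qquad z=g-g_0,
\]
and set
\[
X=\frac{\la b,Nb\ra}{4\pi D}=\frac{\sqrt c}{4\pi D^{3/2}}\la b,M^{1/2}b\ra .
\]
We must show that $A_c(v)=A_0(v)+X+O(c\Lambda)$.

We have $N\one=0$. By~\eqref{eq:gap}, the eigenvalues of $N$ on vectors of mean zero lie in $[2\gamma_1\sqrt c,C\sqrt c]$ for some $\gamma_1>0$. Diagonalizing $N$ gives $z\in\dH(\R^3)^S$ and
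\begin{equation}\label{eq:gbounds}
|z|\le C\sqrt c,\qquad|\nabla z|\le Cc,\qquad|g'(x)|+|x||\nabla g'(x)|\le C\,\frac{e^{-\gamma_1\sqrt c|x|}}{|x|},
\end{equation}
where we recall that $g'=g-\bar g\one$. Since $-D\Delta g+cMg=b\,\delta_0=-D\Delta g_0$ and $Mg=Mg'\in L^{6/5}$,
\begin{equation}\label{eq:zeq}
\int_{\R^3}\big(D\la\nabla\zeta,\nabla z\ra+c\la\zeta,Mg\ra\big)=0\qquad\text{for all }\zeta\in\dH(\R^3)^S .
\end{equation}
Taking $\zeta=z$ and integrating in polar coordinates gives
\[
\int_{\R^3}\big(D|\nabla z|^2+c\la g,Mg\ra\big)=c\int_{\R^3}\la g_0,Mg\ra=\frac1{4\pi D}\int_0^\infty\la b,N^2e^{-tN}b\ra\,dt=X .
\]
Replacing $\R^3$ by $\Omega$ changes these integrals by $O(c)$, because $|x|^{-2}$ is locally integrable.

By Lemma~\ref{L:far}, $|V-g_0|\le C|x|^{-2}$ for $|x|\ge\rho$. On $\Omega\cap\{|x|<\rho\}$, the functions $V$, $g_0$ and $g$ are bounded in $L^2$. Together with~\eqref{eq:gbounds}, this gives
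\begin{equation}\label{eq:rem}
\|V-g_0\|\le C,\qquad\int_\Omega|V-g_0|\,|Mg|\le C\Lambda .
\end{equation}
We conclude that
\begin{equation}\label{eq:X}
D\|\nabla z\|^2+c\int_\Omega\la g,Mg\ra=X+O(c),\qquad c\int_\Omega\la V,Mg\ra=X+O(c\Lambda).
\end{equation}

\subsubsection{Lower bound}
\begin{lemma}\label{L:dilower}
We have $A_c(v)\ge A_0(v)+X-Cc\Lambda$.
\end{lemma}

\begin{proof}
By~\eqref{eq:lower}, it suffices to bound $I_c(v,u)$ for $u\in H^1(\Omega)^S$. Put $\zeta=u-V$. By~\eqref{eq:pyth},
\[
I_c(v,u)-A_0(v)\ge D\|\nabla\zeta\|^2+c\int_\Omega\la u,Mu\ra .
\]
If $D\|\nabla\zeta\|^2\ge X$ there is nothing to prove, so we may assume $\|\nabla\zeta\|\le C$. Expanding $\|\nabla(\zeta-z)\|^2\ge0$ and $\la u-g,M(u-g)\ra\ge0$ shows that the right side is at least
\[
2\int_\Omega\big(D\la\nabla\zeta,\nabla z\ra+c\la\zeta,Mg\ra\big)+2c\int_\Omega\la V,Mg\ra-\Big(D\|\nabla z\|^2+c\int_\Omega\la g,Mg\ra\Big).
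\]
Extend $\zeta$ to $\R^3$ by Lemma~\ref{L:aux}. By~\eqref{eq:zeq}, the first integral equals minus the same integral over the bounded set $\R^3\setminus\Omega$. It is therefore $O(c)$, by~\eqref{eq:gbounds} and the Cauchy--Schwarz inequality. By~\eqref{eq:X}, the other terms sum to $2X-X+O(c\Lambda)$.
\end{proof}

\subsubsection{Upper bound}
\begin{lemma}\label{L:diupper}
We have $A_c(v)\le A_0(v)+X+Cc\Lambda$.
\end{lemma}

\begin{proof}
We apply~\eqref{eq:upper} with
\[
u=V+z=(V-g_0)+g .
\]
Then $u\in\dH^S$ and $u'\in L^2$. By~\eqref{eq:pyth} and $|z|\le C\sqrt c$, we have $Q(v,u)=A_0(v)+D\|\nabla z\|^2+O(c)$. Combining this with~\eqref{eq:rem} and~\eqref{eq:X} gives
\begin{equation}\label{eq:Itrial}
I_c(v,u)=A_0(v)+X+O(c\Lambda).
\end{equation}

It remains to find a symmetric kernel $w$ for which $w(\cdot,y)$ is close to $U[u(y)]$. Let $\omega(x)=(\rho^2+|x|^2)^{1/2}$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, with $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[1/2,\infty)$. Define
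\[
W(x,y)=\chi\Big(\frac{\omega(x)}{\omega(y)}\Big)\,U[g'(y)](x),\qquad w(x,y)=W(x,y)+W(y,x).
\]
Note that $W$ vanishes unless $|y|>\rho$ and $\omega(x)\le\omega(y)/2$. The gradients of the cutoff in $x$ and in $y$ are both bounded by $C/\omega(y)$. By Lemma~\ref{L:far}, for $\xi\in\R^S$ and $t\ge\rho$,
\[
\int_{\Omega\cap\{\omega\le t\}}|U[\xi]|^2\le Ct|\xi|^2,\qquad\int_{\Omega\cap\{\omega\ge t/4\}}|\nabla U[\xi]|^2\le\frac Ct|\xi|^2 .
\]
We use these with $t=\omega(y)$, taking for $\xi$ either $g'(y)$ or one of its partial derivatives. With~\eqref{eq:gbounds} we obtain
\begin{align}
\int_\Omega\big\|\nabla\big(W(\cdot,y)-U[g'(y)]\big)\big\|^2dy&\le C\int_\Omega\frac{|g'|^2}{\omega}\le C\Lambda,\label{eq:W1}\\
\int_{\Omega^2}|\nabla_yW|^2&\le C\int_{|y|>\rho}\Big(\omega|\nabla g'|^2+\frac{|g'|^2}\omega\Big)\le C\Lambda,\label{eq:W2}\\
\int_{\Omega^2}|W|^2&\le C\int_{|y|>\rho}\omega|g'|^2\le\frac Cc .\label{eq:W3}
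\end{align}
Since $g'\in L^2$, these bounds show in particular that $w\in H^1(\Omega^2)^S$.

By~\eqref{eq:pyth} and~\eqref{eq:Qbound},
\[
Q\big(u(y),w(\cdot,y)\big)\le A_0(u(y))+C\big\|\nabla\big(w(\cdot,y)-U[u(y)]\big)\big\|^2 .
\]
Because $U$ is linear and $U[\one]=0$,
\[
w(\cdot,y)-U[u(y)]=\big(W(\cdot,y)-U[g'(y)]\big)+W(y,\cdot)-U\big[V(y)-g_0(y)\big].
\]
The three terms are controlled by~\eqref{eq:W1}, \eqref{eq:W2} and~\eqref{eq:rem}, respectively. Hence the first two terms of~\eqref{eq:upper} sum to at most $I_c(v,u)+Cc\Lambda$. The last term is at most $Cc$, by~\eqref{eq:Qbound} and~\eqref{eq:W3}. The claim follows from~\eqref{eq:Itrial}.
\end{proof}

Lemmas~\ref{L:dilower} and~\ref{L:diupper} prove (iii), which completes the proof of Theorem~\ref{T:main}.

\subsection{The optimal readout}\label{SS:sensing}
\begin{proof}[Proof of Theorem~\ref{T:sensing}]
Restricting the supremum in~\eqref{eq:sigma} to multiples of $m$ gives $\eps_c(f)\ge2/(cA_c(m))$. Write $A_c(v)=\la v,M_cv\ra$ with $M_c$ symmetric, and take $f=M_cm$. Then $f'=f$, and both $\la f',m\ra$ and the supremum in~\eqref{eq:sigma} equal $A_c(m)$. Equality therefore holds for this readout. The two limits of $\keff$ follow from Theorem~\ref{T:main} and~\eqref{eq:Am}.

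We next show that $A_c(m)<k(\bar\kappa)$. Let $h$ be the minimizer in~\eqref{eq:k} for $\bar\kappa$, and let $\phi\in C_c^\infty(\R^3)$ equal $1$ on $\operatorname{supp}\bar\kappa$. Choose a state $s_*$ that maximizes $m$, so that $\kappa^{s_*}=0$. The vector $\psi=\mu^{s_*}\one-\one_{\{s_*\}}$ has mean zero. With $u=h\one+t\phi\psi$ and $w=0$, inequality~\eqref{eq:upper} gives, for fixed $c$,
\[
A_c(m)\le D\|\nabla h\|^2+\int(1-h-t\mu^{s_*})^2\,d\bar\kappa+O(t^2)=(1-2t\mu^{s_*})\,k(\bar\kappa)+O(t^2).
\]
This is less than $k(\bar\kappa)$ for small $t>0$.

Suppose now that $A_{c_1}(m)=A_{c_2}(m)$ with $c_1<c_2$. Take a minimizing sequence for $A_{c_2}(m)$, each member of which has finitely many nonzero kernels. The values of the series~\eqref{eq:series} at $c_2$ and at $c_1$ differ by at least $(c_2-c_1)q_1$, so $q_1\to0$ along this sequence. For any $\lambda\ge1$, Lemma~\ref{L:dense} gives
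\[
(1-C_1\lambda^{-1/2})\,k(\bar\kappa)\le I_\lambda(m,u_1)\le q_0+\lambda q_1 .
\]
The limit superior of the right side is at most $A_{c_2}(m)$. Letting $\lambda\to\infty$ contradicts the previous paragraph. Hence $\keff$ is strictly increasing, and~\eqref{eq:intro} follows.

Finally, insert multiples of the functions that define $\capa$ into~\eqref{eq:k}. This gives
\[
k(\bar\kappa)\le\min_t\big\{t^2D\capa+(1-t)^2|\bar\kappa|\big\}=\Big(\frac1{D\capa}+\frac1{|\bar\kappa|}\Big)^{-1},
\]
which, with $\keff<k(\bar\kappa)$, proves~\eqref{eq:floor}.
\end{proof}

\subsection{The spherical receptor}\label{SS:sphere}
\begin{proof}[Proof of Theorem~\ref{T:sphere}]
Here $\Omega=\{|x|>a\}$, $S=\{0,1\}$, $m=(0,1)$ and $\mu=(1-p,p)$. There is one channel, whose reactivity $\kappa$ is uniform on the sphere with mass $k_a$. Every readout is an affine function of $m$, so $\eps=2/(c\,\keff)$. Thus $\theta$ is strictly decreasing by Theorem~\ref{T:sensing}.

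For $\lambda\ge0$, the minimum of $D\|\nabla h\|^2+\lambda\|h\|^2$ subject to $h=1$ on the sphere is attained at $(a/|x|)e^{-(|x|-a)\sqrt{\lambda/D}}$, and equals
\begin{equation}\label{eq:yukawa}
k_D\big(1+a\sqrt{\lambda/D}\big).
\end{equation}
Averaging over rotations does not increase any of the convex functionals below, so we may minimize them over radial functions. In particular $k(\kappa)=\kon$.

\emph{Proof of~\eqref{eq:theta}.} For $u=(u^0,u^1)$ put $\alpha=\bar u$ and $\beta=u^0-u^1$. Then
\[
Q(m,u)=D\|\nabla\alpha\|^2+p(1-p)D\|\nabla\beta\|^2+(1-p)\int(1-\alpha-p\beta)^2\,d\kappa,
\]
while $A_0(u(y))=(1-p)\kon\beta(y)^2$ and $Q(u(y),0)=(1-p)k_a\beta(y)^2$. Define
\[
\Psi(\lambda)=\inf_{\alpha\in\dH,\ \beta\in H^1}\big\{Q(m,u)+p(1-p)\lambda\|\beta\|^2\big\}.
\]
Lemma~\ref{L:trunc}, with $w=0$, gives $\Psi(\kon c/p)\le\keff\le\Psi(k_ac/p)$. Let $x_1,x_2,x_3$ be the boundary values of $\alpha$, $p\beta$ and $1-\alpha-p\beta$. By~\eqref{eq:yukawa},
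\[
\Psi(\lambda)=\min_{x_1+x_2+x_3=1}\Big\{k_Dx_1^2+\frac{1-p}p\,k_D\big(1+a\sqrt{\lambda/D}\big)x_2^2+(1-p)k_ax_3^2\Big\}.
\]
Therefore
\[
\frac1{\Psi(\lambda)}=\frac1{k_D}+\frac{p}{(1-p)k_D\big(1+a\sqrt{\lambda/D}\big)}+\frac1{(1-p)k_a},
\]
and comparison with~\eqref{eq:eps} gives~\eqref{eq:theta}.

\emph{Proof of~\eqref{eq:thetaexp}.} We have $b[m]=(\kon,0)$, and $M$ acts on vectors of mean zero as multiplication by $\kon/p$. Theorem~\ref{T:main}(iii) reads
\[
\keff=(1-p)\kon+\frac{p(1-p)\kon^2}{4\pi D^{3/2}}\sqrt{\frac{\kon c}p}+O\big(c\log(1/c)\big).
\]
Taking reciprocals gives~\eqref{eq:thetaexp}.

\emph{Proof of~\eqref{eq:uniform}.} The upper bound is the statement $\theta<1$. For the lower bound, take $h\in H^1(\Omega)$ and use in~\eqref{eq:Ac} the kernels
\[
u_0=m,\qquad u_n^0=-(-h)^{\otimes n},\qquad u_n^1=0\qquad(n\ge1).
\]
They define an element of $\cD$ by Lemma~\ref{L:Fock}. For every $n\ge0$ we have $\partial_eu_n=(-h)^{\otimes n}$ and $u^0_{n+1}(x,y)=h(x)(-h)^{\otimes n}(y)$. The series~\eqref{eq:series} can therefore be summed, and gives
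\[
\keff\le(1-p)\,e^{c\|h\|^2}\Big(D\|\nabla h\|^2+\int(1-h)^2\,d\kappa\Big).
\]
Choose $h(x)=t(a/|x|)e^{-(|x|-a)/L}$ with $t=\kon/k_D$ and $L>0$. Then $\|h\|^2=2\pi a^2Lt^2$ and $D\|\nabla h\|^2=t^2k_D(1+a/(2L))$. The last factor above equals $\kon(1+ta/(2L))$, so
\[
\keff\le(1-p)\kon\exp\Big(2\pi a^2cLt^2+\frac{ta}{2L}\Big).
\]
The minimum of the exponent over $L$ is $t^{3/2}\sqrt{4\pi a^3c}$. Since $\eps/\eps_{\rm K}=(1-p)\kon/\keff$, this proves~\eqref{eq:uniform}.
\end{proof}

\appendix
\section{Auxiliary lemmas}

\begin{lemma}\label{L:aux}
The space $\dH$ is a Hilbert space with $\|u\|_{L^6}\le C\|\nabla u\|$, in which restrictions of $C_c^\infty(\R^3)$ functions are dense. There is a bounded extension operator from $\dH$ to $\dH(\R^3)$. For a reactivity $\kappa$ we have $\int u^2\,d\kappa\le C\|\nabla u\|^2$ on $\dH$, and
\begin{equation}\label{eq:trace}
\int u^2\,d\kappa\le\frac Ct\big(\|\nabla u\|^2+t^2\|u\|^2\big),\qquad u\in H^1(\Omega),\ t\ge1 .
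\end{equation}
\end{lemma}

\begin{proof}
The Sobolev inequality and the density statement for exterior Lipschitz domains are standard~\cite[Chapter II]{Ga}. They show that $\|\nabla u\|$ controls the $H^1$ norm of $u$ on the intersection of $\Omega$ with any large ball. The extension and trace theorems on that bounded Lipschitz domain give the next two claims. Inequality~\eqref{eq:trace} is immediate for the volume part of $\kappa$, and follows from~\cite[Theorem 1.5.1.10]{Gr} for the surface part.
\end{proof}

\begin{lemma}\label{L:far}
For $v\in\R^S$ we have $\|\nabla U[v]\|\le C|v|$, and for $|x|\ge\rho$,
\[
\Big|U[v](x)-\frac{b[v]}{4\pi D|x|}\Big|+|\nabla U[v](x)|\le\frac{C|v|}{|x|^2}.
\]
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{eq:Qbound} and $A_0(v)\le Q(v,0)$. The Euler--Lagrange equation for $U=U[v]$ is
\[
D\int_\Omega\nabla U^s\cdot\nabla\phi=\sum_{e:\,e^-=s}\int(\partial_ev-U^s)\,\phi\,d\kappa_e,\qquad\phi\in\dH .
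\]
Thus $U^s$ is harmonic in $\{|x|>\rho/2\}$. Since it lies in $L^6$, its expansion in spherical harmonics contains only decaying terms. Hence $U^s=B^s/(4\pi D|x|)+O(|x|^{-2})$ and $\nabla U^s=O(|x|^{-2})$ on $\{|x|\ge\rho\}$, for some constant $B^s$.

Take $\phi\in C_c^\infty(\R^3)$ equal to $1$ on $\{|x|\le\rho\}$. The left side of the Euler--Lagrange equation is then the flux of $-D\nabla U^s$ out of the ball $\{|x|\le\rho\}$, which is $B^s$. The right side is $b[v]^s$. The constants are uniform in $v$ because $U$ is linear and $S$ is finite.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} N. Agmon and A. Szabo, \emph{Theory of reversible diffusion-influenced reactions}, J. Chem. Phys. 92 (1990), 5270.
\bibitem{AWE} G. Aquino, N. S. Wingreen and R. G. Endres, \emph{Know the single-receptor sensing limit? Think again}, J. Stat. Phys. 162 (2016), 1353--1364.
\bibitem{BSz} A. M. Berezhkovskii and A. Szabo, \emph{Effect of ligand diffusion on occupancy fluctuations of cell-surface receptors}, J. Chem. Phys. 139 (2013), 121910.
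\bibitem{BP} H. C. Berg and E. M. Purcell, \emph{Physics of chemoreception}, Biophys. J. 20 (1977), 193--219.
\bibitem{BS05} W. Bialek and S. Setayeshgar, \emph{Physical limits to biochemical signaling}, Proc. Natl. Acad. Sci. USA 102 (2005), 10040--10045.
\bibitem{BS08} W. Bialek and S. Setayeshgar, \emph{Cooperativity, sensitivity, and noise in biochemical signaling}, Phys. Rev. Lett. 100 (2008), 258101.
\bibitem{Doi75} M. Doi, \emph{Theory of diffusion-controlled reaction between non-simple molecules. I}, Chem. Phys. 11 (1975), 107.
\bibitem{Doi76} M. Doi, \emph{Second quantization representation for classical many-particle system}, J. Phys. A 9 (1976), 1465.
\bibitem{EW} R. G. Endres and N. S. Wingreen, \emph{Maximum likelihood and the single receptor}, Phys. Rev. Lett. 103 (2009), 158101.
\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.
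\bibitem{GS} I. V. Gopich and A. Szabo, \emph{Kinetics of reversible diffusion influenced reactions: the self-consistent relaxation time approximation}, J. Chem. Phys. 117 (2002), 507.
\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.
\bibitem{J} F. Jafarpour, \emph{Optimal concentration and gradient sensing by perfect monitors}, arXiv:2608.08816 (2026).
\bibitem{K} K. Kaizu, W. de Ronde, J. Paijmans, K. Takahashi, F. Tostevin and P. R. ten Wolde, \emph{The Berg--Purcell limit revisited}, Biophys. J. 106 (2014), 976--985.
\bibitem{KV} C. Kipnis and S. R. S. Varadhan, \emph{Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions}, Comm. Math. Phys. 104 (1986), 1--19.
\bibitem{LQSY} C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau, \emph{Superdiffusivity of asymmetric exclusion process in dimensions one and two}, Comm. Math. Phys. 244 (2004), 455--481.
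\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{MR} Z.-M. Ma and M. R\"ockner, \emph{Introduction to the Theory of (Non-Symmetric) Dirichlet Forms}, Springer, 1992.
\bibitem{O} T. Okada, \emph{Ligand-concentration sensitivity of a multi-state receptor}, arXiv:1706.08346 (2017).
\bibitem{tW} P. R. ten Wolde, N. B. Becker, T. E. Ouldridge and A. Mugler, \emph{Fundamental limits to cellular sensing}, J. Stat. Phys. 162 (2016), 1395--1424.
\end{thebibliography}

\end{document}
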